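\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\overlap}{\mathsf{overlap}}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
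\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Random Graph Matching in Geometric Models:\\ Sharp Thresholds in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a hidden correspondence between two correlated clouds of $n$ Gaussian points in $\R^d$ from the inner products, or the distances, within each cloud. The thresholds for this problem were found by Wang, Wu, Xu, and Yolou for $d=o(\log n)$. Niu, Schramm, and Xu recently located the perfect recovery threshold within a constant factor for $\log n\ll d\ll\sqrt{n\log n}$. We determine the thresholds for perfect and almost perfect recovery, with sharp constants, for every $d=d(n)$. Below the second threshold, no estimator recovers a positive fraction of the matching. For $d\ll\sqrt{n\log n}$, both thresholds are the same as if the coordinates were observed. For $d\gg\sqrt{n\log n}$, they merge at $n\rho^4=4\log n$, where $\rho$ is the correlation of the coordinates. For $d\asymp\sqrt{n\log n}$, they are distinct and are given by an explicit integral, which measures how well a random rotation can be estimated in Gaussian noise.
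\end{abstract}

\section{Introduction}

Graph matching asks for the vertex correspondence between two correlated graphs. Two Gaussian versions of this problem have well understood statistical limits. In the \emph{correlated Wigner} model, the pairs of edge weights are independent \cite{Gan20,WXY21}. In the \emph{linear assignment} model, each vertex carries an observed feature vector \cite{DCK19,KNW22,DCK23}. The geometric models of Wang, Wu, Xu, and Yolou \cite{WWXY22} lie between the two: the feature vectors are latent, and the edge weights are their inner products or distances. Each point cloud is then known only up to an isometry, so a rotation must be inferred along with the matching. This paper determines the statistical cost of the unknown rotation in every dimension.

\subsection{Model}

Let $\pi^*$ be a uniformly random permutation of $[n]$, let $X_i,Z_i$ be independent $\calN(0,I_d)$ vectors, and let
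\begin{equation}\label{eq:model}
Y_i=X_{\pi^*(i)}+\sigma Z_i,\qquad i\in[n].
\end{equation}
The parameters $d\ge1$ and $\sigma>0$ are known and may depend on $n$ arbitrarily. Following \cite{WWXY22}, we consider three types of observation, each of which determines the next.
\begin{itemize}
\item \emph{Linear assignment model}: the points $X_i$ and $Y_i$.
\item \emph{Dot-product model}: $A_{ij}=\iprod{X_i}{X_j}$ and $B_{ij}=\iprod{Y_i}{Y_j}$. This is equivalent to \emph{Procrustes matching}, in which the $Y_i$ are seen after an unknown orthogonal transformation.
\item \emph{Distance model}: $A_{ij}=\|X_i-X_j\|^2$ and $B_{ij}=\|Y_i-Y_j\|^2$.
\end{itemize}
Write $\overlap(\hat\pi,\pi^*)=\frac1n|\{i:\hat\pi(i)=\pi^*(i)\}|$. An estimator achieves \emph{perfect recovery} if $\Prob\{\hat\pi=\pi^*\}\to1$, and \emph{almost perfect recovery} if its overlap tends to one in probability. We use the parameters
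\[
\rho\triangleq\frac1{\sqrt{1+\sigma^2}},\qquad
\sfI\triangleq\frac d2\log\Big(1+\frac1{\sigma^2}\Big),\qquad
\lambda\triangleq\frac{n\rho^2}{d}.
\]
Here $\rho$ is the correlation of a matched pair and $\sfI$ is its mutual information. The quantity $\lambda$ is the signal-to-noise ratio for estimating a rotation from $n$ matched pairs.

\subsection{Main results}

The closest earlier results on the geometric models are the following.
\begin{itemize}
\item For $d=o(\log n)$, perfect recovery is possible if $\sigma=o(n^{-2/d})$, and almost perfect recovery if $\sigma=o(n^{-1/d})$ \cite[Theorems 1 and 2]{WWXY22}. Nearly matching necessary conditions come from the linear assignment model.
\item For $d\gg\log n$, Niu, Schramm, and Xu \cite{NSX26}, improving on \cite{EGMM24}, achieve perfect recovery in the dot-product model if $\rho^2\gtrsim\max\{\log n/d,\sqrt{\log n/n}\}$. This is within a constant factor of the linear assignment lower bound when $d\ll\sqrt{n\log n}$.
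\end{itemize}
The sharp thresholds are expressed through the functions
\begin{equation}\label{eq:m}
m(\lambda)\triangleq\frac1{2\pi\lambda}\int_1^\infty\frac{2t^2-t-\lambda}{t^{5/2}}\sqrt{(t-1)\big(t-(t-2\lambda)^2\big)_+}\,\diff t,
\qquad
\bar m(\lambda)\triangleq\int_0^1m(s\lambda)\,\diff s.
\end{equation}
As the proofs show, $1-m(\lambda)$ is the limiting normalized minimum mean squared error for estimating a uniformly random rotation at signal-to-noise ratio $\lambda$.

\begin{lemma}\label{lem:m}
The function $m$ is continuous and increasing, $m(\lambda)/\lambda$ is strictly decreasing, and $\frac\lambda{1+\lambda}\le m(\lambda)\le\min\{1,\lambda\}$. Consequently, $m/2<\bar m\le m$.
\end{lemma}

\begin{theorem}[Recovery guarantee]\label{thm:main}
Consider the dot-product or the distance model with any $d=d(n)$, and fix $\eps>0$.
\begin{enumerate}[(i)]
\item If $\sfI\,m(\lambda)\ge(2+\eps)\log n$, then perfect recovery is achievable.
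\item If $\sfI\,\bar m(\lambda)\ge(1+\eps)\log n$, then almost perfect recovery is achievable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Impossibility result]\label{thm:opt}
In the setting of Theorem~\ref{thm:main}, every estimator $\hat\pi$ satisfies the following.
\begin{enumerate}[(i)]
\item If $\sfI\,m(\lambda)\le(2-\eps)\log n$, then $\Prob\{\hat\pi=\pi^*\}\to0$.
\item If $\sfI\,\bar m(\lambda)\le(1-\eps)\log n$, then $\E[\overlap(\hat\pi,\pi^*)]\to0$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:m}, the thresholds specialize as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
Dimension & Perfect recovery & Almost perfect recovery\\ \hline
$1\le d\ll\sqrt{n\log n}$ & $d\log(1+\sigma^{-2})=4\log n$ & $d\log(1+\sigma^{-2})=2\log n$\\
$d\sim\gamma\sqrt{n\log n}$ & $\lambda m(\lambda)=4/\gamma^2$ & $\int_0^\lambda m(s)\,\diff s=2/\gamma^2$\\
$d\gg\sqrt{n\log n}$ & $n\rho^4=4\log n$ & $n\rho^4=4\log n$
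\end{tabular}
\end{center}
We note three consequences.
\begin{itemize}
\item The first row gives the thresholds of the linear assignment model. Hiding the coordinates is therefore free, to first order, exactly when $d=o(\sqrt{n\log n})$.
\item The last row is the threshold of the correlated Wigner model with edge correlation $\rho^2$ \cite{Gan20,WXY21}. It applies even when $\sqrt{n\log n}\ll d\ll n$, where $A$ and $B$ have rank $o(n)$.
\item The maximum likelihood estimator (MLE) minimizes the probability of error, so it attains the perfect recovery threshold in every dimension.
\end{itemize}

In low dimensions, the conditions of \cite{WWXY22} are more precise than a factor $1+\eps$ in $\sfI$. Our last result weakens those conditions as well.

\begin{theorem}[Finer thresholds in low dimensions]\label{thm:low}
Consider the dot-product or the distance model with $d\le(\log n)^{O(1)}$, and let $z_n=(\sfI-\log n)/(\rho\sqrt d)$.
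\begin{enumerate}[(i)]
\item If $\sfI-2\log n\to\infty$, then perfect recovery is achievable.
\item If $z_n\to\infty$, then almost perfect recovery is achievable.
\item If $d\to\infty$ and $z_n\to z\in\R$, then $\sup_{\hat\pi}\E[\overlap(\hat\pi,\pi^*)]\to\Prob\{\calN(0,1)\le z\}$.
\end{enumerate}
\end{theorem}

For comparison, $\sigma=o(n^{-2/d})$ requires $\sfI-2\log n\gg d$, and $\sigma=o(n^{-1/d})$ requires $\sfI-\log n\gg d$. The condition in (i) is the one obtained in \cite{DCK19} when the coordinates are observed.

\section{Outline of proofs}

The following heuristic explains the thresholds. Given $\alpha n$ matched pairs, we can estimate the rotation well enough that one more pair carries information $\sfI\,m(\alpha\lambda)$. Summing over the pairs gives $n\sfI\,\bar m(\lambda)$, which must exceed the entropy $n\log n$ of the matching. Perfect recovery also requires ruling out about $n^2$ transpositions. Each is tested with all other pairs available, and its error exponent is $\sfI\,m(\lambda)$.

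\subsection{Positive results}

Appendix~\ref{app:rotation} constructs an estimator of the rotation that is accurate simultaneously on all subsets of a given linear size. Appendix~\ref{app:positive} uses it in two steps.
\begin{enumerate}
\item We accept a permutation if the rotation estimated on any subset predicts the pairs in any disjoint subset. There are only $e^{O(n)}$ such tests, and the truth fails each with probability $e^{-\Omega(n\log n)}$. For a wrong permutation, we cut $[n]$ into blocks along its cycles. The blocks are independent, and their error exponents add up to a Riemann sum for the integral of $m$.
\item We compare two accepted permutations by estimating the rotation where they agree and testing where they differ.
\end{enumerate}
All statistics are translation invariant, so one proof covers both models. Low dimensions are treated in Appendix~\ref{app:low}.

\subsection{Negative results}

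When $\lambda\to\infty$, it suffices to study the linear assignment model. Otherwise we need the conditional law of a new pair given $k$ matched pairs (Appendix~\ref{app:negative}). For $\lambda\asymp1$, the log-Sobolev inequality bounds its divergence from a Gaussian law by an increment of the martingale of posterior means. These increments are small on average. For $\lambda\to0$, we use the curvature of $SO(d)$ instead. Both arguments bound the information in $k$ matched pairs. A comparison of R\'enyi and Kullback--Leibler divergences turns this into a tail bound, and a truncated first moment gives Theorem~\ref{thm:opt}(ii). For part (i), a change of measure transfers the Gaussian approximation to the rare event that a transposition competes with the truth.

\section{Discussion}

\paragraph{Critical window}
Theorems~\ref{thm:main} and~\ref{thm:opt} determine the thresholds up to a factor $1+o(1)$ in $\sfI\,m$ and $\sfI\,\bar m$. Theorem~\ref{thm:low}(iii) describes the window for almost perfect recovery when $d$ grows at most polylogarithmically. We do not determine the other windows.

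\paragraph{Algorithms}
Our estimators use exhaustive search. They differ from the approximate MLE of \cite{WWXY22}, about which we make no new claim. Polynomial-time guarantees at higher correlation appear in \cite{GL24,NSX26}. How closely an efficient algorithm can approach the thresholds above is not addressed here.

\appendix

\section{Further related work}

\paragraph{Feature matching and graph matching}
Thresholds for the linear assignment model were obtained in \cite{DCK19,KNW22,WWXY22,DCK23}. For $d\gg\log n$, \cite{WYFM26} proved that its almost perfect recovery threshold is all-or-nothing. Appendix~\ref{app:known} largely recovers these known lower bounds, in the form we need. Counting transpositions by the second moment method follows \cite{DCK19,KNW22,Gan20}. For binary geometric graphs, \cite{HJLL26} gives efficient algorithms and announces thresholds up to constant factors.

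\paragraph{Matrix denoising and testing}
Optimal spectral shrinkage for rotationally invariant signals was developed in \cite{BABP16,TEKMZ22,PM24}. The shrinkage function $f$ below is an instance of that theory, and we prove the facts about it that we use. Scoring each block by a fit to earlier blocks is the prequential idea of \cite{Daw84}. Estimation through pairwise tests goes back to Le Cam and Birg\'e; see \cite{Bir06}.

\section{Conventions and reductions}

Unless stated otherwise, we multiply $Y$ by $\rho$, so that $Y_i=\rho X_{\pi^*(i)}+\tau Z_i$ with $\tau=\sqrt{1-\rho^2}$. The points are the rows of $X,Y,Z\in\R^{n\times d}$, and $\Pi X$ has rows $X_{\pi(i)}$. In the analysis we take $\pi^*=\Id$. The distances determine each cloud up to an isometry. All our estimators are invariant under separate isometries of the two clouds, so we may evaluate them on $X$ and $Y$.

The density of a matched pair relative to two independent standard Gaussian vectors is
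\[
\ell(x,y)=\tau^{-d}\exp\Big(\frac{2\rho\iprod xy-\rho^2\|x\|^2-\rho^2\|y\|^2}{2\tau^2}\Big).
\]
Diagonalizing the exponent gives, with independent $\chi^2_d$ variables $\chi,\chi'$,
\begin{equation}\label{eq:density}
\log\ell(X_i,Y_i)=\sfI+\tfrac\rho2(\chi-\chi').
\end{equation}
Its variance is $\rho^2d$, and $\min\{\sfI,d/2\}\le\rho^2d\le2\sfI$.

An observer can add noise to the second cloud, so recovery becomes harder as $\sigma$ grows. In Theorems~\ref{thm:main} and~\ref{thm:opt} we may thus assume that $\eps<1$ and that the hypothesis holds with equality. Passing to subsequences, we assume that $\lambda\to\lambda_0\in[0,\infty]$ and that either $d<\log^2n$ for all $n$ or $d\ge\log^2n$ for all $n$. In the first case $\lambda_0=\infty$. In the second, since $\sfI\,m(\lambda)\gtrsim\min\{\rho^2d,n\rho^4\}$, we have
\begin{equation}\label{eq:S}
d\ge\log^2n,\qquad\rho\to0,\qquad\lambda\to\lambda_0,\qquad\rho^2d\,m(\lambda)\asymp\log n.
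\end{equation}
Under \eqref{eq:S}, define $a_\alpha=\sqrt{\rho^2d\,m(\alpha\lambda)}$ and $a=a_1$. Then $a^2\sim2\sfI\,m(\lambda)$, and $a_\alpha^2/a^2$ lies between $\alpha$ and $1$. Moreover:
\begin{itemize}
\item if $\lambda_0=\infty$, then $\rho^2d\asymp\log n$ and $d=o(\sqrt{n\log n})$;
\item if $\lambda_0<\infty$, then $n\rho^4\asymp\log n$ and $d\asymp\sqrt{n\log n}/\lambda$.
\end{itemize}

For an odd function $\varphi$ and a matrix $M=U\diag(s_i)V^\top$ with $U,V$ orthogonal, put $\varphi(M)=U\diag(\varphi(s_i))V^\top$. This map has the same Lipschitz constant in Frobenius norm as $\varphi$.

We use standard Gaussian concentration and the Bakry--\'Emery criterion \cite{BGL14}: if a probability density $e^{-V}$ on $\R^N$, $S^{d-1}$, or $SO(d)$ satisfies $\mathrm{Ric}+\nabla^2V\succeq c>0$, then
\begin{equation}\label{eq:BE}
\Var F\le\frac{\E\|\nabla F\|^2}{c},\qquad
\Ent(e^F)\le\frac{\E[\|\nabla F\|^2e^F]}{2c},\qquad
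\log\E e^{F-\E F}\le\frac{\|F\|_{\rm Lip}^2}{2c}.
\end{equation}
The Ricci curvature is $d-2$ on $S^{d-1}$, and $(d-2)/4$ on $SO(d)$ with the Frobenius metric \cite{Mec19}. The letter $C$ denotes absolute constants.

\section{Estimating the rotation}\label{app:rotation}

\subsection{The function $m$}

\begin{lemma}\label{lem:rmt}
Fix $\lambda>0$ and let $d\to\infty$. Let $G\in\R^{d\times d}$ have iid $\calN(0,1/d)$ entries, and suppose $\opnorm{H-\sqrt\lambda I_d-G}\to0$ in probability. There are a symmetric, compactly supported, atomless probability measure $\mu$ and an odd function $f$, with $|f|\le1$ and $\int f^2\diff\mu=m(\lambda)$, such that the following limits hold in probability. The symmetrized empirical law of the singular values of $H$ converges to $\mu$, and
\[
\tfrac1d\Tr\varphi(H)\to\int\varphi f\,\diff\mu\qquad\text{for every odd Lipschitz }\varphi.
\]
\end{lemma}

\begin{proof}
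We may assume $H=\theta I_d+G$ with $\theta=\sqrt\lambda$. Write $\widetilde M=\big(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\big)$ and $R=(z-\widetilde H)^{-1}$ for $\operatorname{Im}z>0$. By \cite{DS07}, $\frac1{2d}\Tr R$ converges to the Stieltjes transform $g(z)=\int(z-x)^{-1}\mu(\diff x)$ determined by
\[
g=\frac w{w^2-\lambda},\qquad w=z-g.
\]
Thus $\mu$ is the free convolution of the semicircle law with $\frac12(\delta_\theta+\delta_{-\theta})$. By \cite{Bia97}, $w$ extends continuously to $\R$ and $\mu$ has density $\operatorname{Im}w/\pi$. Moreover, $w$ maps the set where this density is positive homeomorphically onto
\[
\{w:\operatorname{Im}w>0,\ |w-\theta|^{-2}+|w+\theta|^{-2}=2\}.
\]

The two diagonal blocks of $R$ have equal traces, so Gaussian integration by parts and concentration give $\frac1{2d}\Tr\widetilde GR\to g^2$. Taking the trace of $(z-\widetilde H)R=I_{2d}$ gives $\frac1{2d}\Tr\widetilde I_dR\to(wg-1)/\theta$. Hence
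\[
\tfrac1{2d}\Tr(I_{2d}\pm\widetilde I_d)R\to(w\mp\theta)^{-1}.
\]
These are Stieltjes transforms of probability measures, and the limits have densities $|w\mp\theta|^{-2}=:1\pm f$ relative to $\mu$. Since $\frac1d\Tr\varphi(H)=\frac1{2d}\Tr\widetilde I_d\varphi(\widetilde H)$, the claimed limit follows.

It remains to compute $\int f^2\diff\mu$. Put $t=1/(1-f^2)$ and $P=t-(t-2\lambda)^2$. Solving $|w\mp\theta|^{-2}=1\pm f$ for $w$ and using $x=w+g$, we find
\[
\operatorname{Re}w=\frac{ft}{2\theta},\qquad\operatorname{Im}w=\frac{\sqrt P}{2\theta},\qquad x=\frac{f(t-\lambda)}\theta,\qquad\frac{\diff x}{\diff f}=\frac{2t^2-t-\lambda}\theta.
\]
The derivative is positive when $P>0$, because then $\lambda<t$. So under $\mu$ the variable $f\in(-1,1)$ has density $\varrho=(2t^2-t-\lambda)\sqrt{P_+}/(2\pi\lambda)$. Substituting $\diff t=2ft^2\diff f$ in $\int f^2\varrho\,\diff f$ gives \eqref{eq:m}.
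\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:m}]
Clearly $m\le1$. Since $\int xf\,\diff\mu=\sqrt\lambda$ and $\int x^2\diff\mu=1+\lambda$, Cauchy--Schwarz gives $m\ge\lambda/(1+\lambda)$. Substituting $t=1+\lambda y$ in \eqref{eq:m} gives $m(\lambda)/\lambda\to\frac1{2\pi}\int_0^4\sqrt{y(4-y)}\,\diff y=1$ as $\lambda\to0$. It remains to prove the two monotonicity claims.

Direct differentiation gives $\partial_\lambda\varrho=-\partial_f[f(t+2\lambda)\sqrt{P_+}/(4\pi\lambda^2)]$. Integrating against $f^2$,
\[
\lambda m'=\frac1{2\pi\lambda}\int_{-1}^1f^2(t+2\lambda)\sqrt{P_+}\,\diff f>0,\qquad
m-\lambda m'=\frac1{2\pi\lambda}\int_{-1}^1f^2(2t^2-2t-3\lambda)\sqrt{P_+}\,\diff f.
\]
Put $s=t-1\ge0$. Add to the last integrand the derivative $\partial_f[f(c+s/3)t^{-2}P_+^{3/2}]$, whose integral is zero. The integrand becomes $t^{-2}W\sqrt{P_+}$, where
\[
W=st(2st-3\lambda)+\big(c+(1-4c)s-\tfrac23s^2\big)P+st(3c+s)(4\lambda-1-2s).
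\]
For $\lambda\le1$ take $c=\lambda/4$, which gives
\[
6W=4s^4+(4+5\lambda)s^3+\lambda(5-14\lambda+24\lambda^2)s^2+6\lambda^2(1-\lambda)(1-2s)^2.
\]
For $\lambda>1$ take $c=\lambda/3$, which gives
\[
3W=2s^4+2(1+\lambda)s^3+2\lambda(1+2\lambda)s^2+16\lambda^2(\lambda-1)s+\lambda P.
\]
In both cases $W>0$ when $s>0$ and $P>0$. Hence $m>\lambda m'$.
\end{proof}

\subsection{A uniformly accurate estimator}

For $U\subset[n]$, let $P_U$ be the orthogonal projection onto the vectors in $\R^n$ that are supported on $U$ and sum to zero. Define the centered cross-covariances $M_U^\pi=Y^\top P_U\Pi X$ and $M_U=M_U^{\Id}$. The matrix $M_U$ has the law of $\sum_{i<|U|}Y_iX_i^\top$, and
\begin{equation}\label{eq:second}
\E\Big\|\sum_{i\le k}Y_iX_i^\top\Big\|_{\rm F}^2=kd^2+\rho^2k(k+1)d.
\end{equation}

\begin{lemma}\label{lem:Gamma}
Assume \eqref{eq:S}. Fix $\alpha,\eta\in(0,1)$ and let $k\sim\alpha n$. There is a map $\Gamma:\R^{d\times d}\to\R^{d\times d}$ that commutes with left and right multiplication by orthogonal matrices, does not increase rank, and satisfies
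\begin{equation}\label{eq:norms}
\fnorm\Gamma\le1,\qquad\opnorm\Gamma=o(1/\sqrt{\log n})
\end{equation}
uniformly in its argument. With probability $1-e^{-\Omega(n)}$, for all $U$ of size $k$,
\[
\fnorm{\Gamma(M_U)}=1,\qquad|\rho\Tr\Gamma(M_U)-a_\alpha|\le\eta a_\alpha.
\]
\end{lemma}

\begin{proof}
Let $r=2(\sqrt n+\sqrt d)$ and let $\psi$ be $1$-Lipschitz in Frobenius norm. The convex set $\{\opnorm X,\opnorm Z\le r\}$ has probability $1-e^{-\Omega(n)}$, and on it $\psi(M_U)$ is a $Cr$-Lipschitz function of $(X,Z)$. A Lipschitz extension of this function is within $Cr\sqrt n$ of its mean with probability at least $1-4^{-n}$. By the Poincar\'e inequality, both $\psi(M_U)$ and the extension have variance $O(r^2)$, so their means differ by $O(r)$. Thus, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:uniform}
\max_{|U|=k}|\psi(M_U)-\E\psi(M_U)|\le C(n+\sqrt{nd}),\qquad\max_{|U|=k}\opnorm{M_U}\le C(n+d).
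\end{equation}
We take $\Gamma(M)=\varphi(M)/\fnorm{\varphi(M)}$ with $\varphi$ chosen below. We reset $\Gamma(M)$ to zero if it is undefined or violates the operator norm bound obtained in the relevant case.

\emph{Case $\lambda_0=0$.} Take $\varphi(x)=x$. Apply \eqref{eq:uniform} to $\fnorm M$ and $\Tr M/\sqrt d$. Using \eqref{eq:second}, the variance bound, and $\rho^2\min\{n,d\}\to\infty$, we get $\fnorm{M_U}\sim\sqrt k\,d$ and $\Tr M_U\sim\rho kd$. Hence $\rho\Tr\Gamma\sim\rho^2\sqrt k\sim a_\alpha$. Also $\opnorm\Gamma=O(\sqrt n/d+1/\sqrt n)$, which satisfies \eqref{eq:norms}.

\emph{Case $0<\lambda_0<\infty$.} In law, $M_U=\rho\Sigma+\tau\sqrt d\,G\Sigma^{1/2}$, where $\Sigma=X^\top P_UX$. Since $d=o(n)$, we have $\opnorm{\Sigma/k-I_d}\to0$ in probability. So Lemma~\ref{lem:rmt} applies to $M_U/\sqrt{kd}$ with parameter $\alpha\lambda_0$. Take $\varphi(x)=\varphi_0(x/\sqrt{kd})$, where $\varphi_0$ is bounded, odd, Lipschitz, and sufficiently close to $f$ in $L^2(\mu)$. The functions $\Tr\varphi(M)/d$ and $\fnorm{\varphi(M)}/\sqrt d$ are $O(1/(d\sqrt n))$-Lipschitz. By \eqref{eq:uniform} and $\sqrt n/d\to0$, they converge to $\int\varphi_0f\,\diff\mu$ and $\|\varphi_0\|_{L^2(\mu)}$, uniformly in $U$. The ratio of these limits is arbitrarily close to $\sqrt{m(\alpha\lambda_0)}$, and $\opnorm\Gamma=O(d^{-1/2})$.

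\emph{Case $\lambda_0=\infty$.} Take $\varphi(x)=\min\{x/(\rho k),1\}$ for $x\ge0$. By \eqref{eq:second} and \eqref{eq:uniform},
\[
\fnorm{\varphi(M_U)-I_d}\le\frac{\fnorm{M_U-\rho kI_d}}{\rho k}=O\Big(\frac{d\sqrt n+n}{\rho n}\Big)=o(\sqrt d).
\]
Hence $\rho\Tr\Gamma\sim\rho\sqrt d\sim a_\alpha$ and $\opnorm\Gamma=O(d^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:mgf}
Let $\rho\to0$. Let $\Gamma$ be a deterministic matrix satisfying \eqref{eq:norms}, let $K\in\R^{n\times n}$ satisfy $\opnorm K\le3$, and let $|\theta|=O(\sqrt{\log n})$. Then, uniformly,
\[
\log\E\exp\big(\theta\iprod\Gamma{Y^\top KX}\big)\le\theta\rho\Tr K\Tr\Gamma+(1+o(1))\,\theta^2\fnorm K^2/2.
\]
\end{lemma}

\begin{proof}
The covariance of $(X,Y)$ has operator norm $1+\rho$. So $\iprod\Gamma{Y^\top KX}=\xi^\top H\xi$, where $\xi$ is standard Gaussian and $H$ is symmetric with
\[
\Tr H=\rho\Tr K\Tr\Gamma,\qquad\fnorm H^2\le(1+\rho)^2\fnorm K^2/2,\qquad\opnorm{\theta H}=o(1).
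\]
The left side is $-\frac12\log\det(I-2\theta H)=\theta\Tr H+(1+o(1))\theta^2\fnorm H^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:positive}

For $d<\log^2n$, the theorem follows from Theorem~\ref{thm:low}, because $m,\bar m\le1$ and $\rho^2d\le2\sfI$. So assume \eqref{eq:S}.

\subsection{Almost perfect recovery}

Fix small $\delta,\eta>0$ and an integer $N\ge4/(\eta\delta)$. Let $b=\lfloor n/N\rfloor-2$. For $1\le j<N$, let $\Gamma_j$ be the map of Lemma~\ref{lem:Gamma} for sets of size $jb$. Call $\pi$ \emph{accepted} if
\begin{equation}\label{eq:accept}
\iprod{\Gamma_j(M_U^\pi)}{M_V^\pi}\ge(1-2\eta)\,b\,a_{j/N}
\end{equation}
for all $1\le j<N$ and all disjoint $U,V\subset[n]$ with $|U|=jb$ and $|V|=b$.

\emph{The identity is accepted.} The matrices $M_U$ and $M_V$ are independent. Condition on an $M_U$ that satisfies the conclusion of Lemma~\ref{lem:Gamma}, and apply Lemma~\ref{lem:mgf} with $K=P_V$ and $\theta=-\eta a_{j/N}$. Then \eqref{eq:accept} fails with probability $e^{-\Omega(n\log n)}$. There are at most $3^n$ pairs $(U,V)$, so $\Id$ is accepted with high probability.

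\emph{Distant permutations are rejected.} Fix $\pi$ with $k\ge\delta n$ non-fixed points. List the fixed points first and then the other cycles, one after another and each in cyclic order. Let $W_1,\dots,W_N$ be the first $N$ consecutive intervals of length $b+2$ in this list. If $i\in W_j$ and $\pi(i)\notin W_j$, then $i$ is the last element of $W_j$ or ends a cycle that began before $W_j$. There are at most two such $i$. So we can choose $V_j\subset W_j$ with $|V_j|=b$ and $\pi(V_j)\subset W_j$.

Consider \eqref{eq:accept} with $U=V_1\cup\dots\cup V_j$ and $V=V_{j+1}$. The matrix $M_U^\pi$ depends only on the pairs $(X_i,Y_i)$ with $i\in W_1\cup\dots\cup W_j$. The matrix $M_V^\pi$ depends only on those with $i\in W_{j+1}$. If $j\ge j_0\triangleq\lceil N(1-k/n)\rceil+1$ and $n$ is large, then $V$ contains no fixed point. In that case $K=P_V\Pi$ has $|\Tr K|\le1$ and $\fnorm K^2\le b$. Also $|\Tr\Gamma_j(M_U^\pi)|\le\sqrt n$, because the rank is at most $n$. By Lemma~\ref{lem:mgf} with $\theta=(1-2\eta)a_{j/N}$, the conditional probability of \eqref{eq:accept} given the first $j$ intervals is at most
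\[
\exp\big(-(1-o(1))(1-2\eta)^2\,b\,a_{j/N}^2/2\big).
\]
Since $m$ is increasing and $m\le2\bar m$,
\[
\frac1N\sum_{j=j_0}^{N-1}m(j\lambda/N)\ge\int_{1-k/n}^1m(s\lambda)\,\diff s-\frac2Nm(\lambda)\ge(1-\eta)\frac kn\bar m(\lambda).
\]
Multiplying the conditional probabilities gives, for small $\eta$,
\[
\Prob\{\pi\text{ is accepted}\}\le\exp\big(-(1-6\eta)\,k\,\sfI\,\bar m(\lambda)\big)\le n^{-(1+\eps/2)k}.
\]
At most $n^k$ permutations have $k$ non-fixed points. So with high probability every accepted permutation has fewer than $\delta n$ errors. As $\delta$ is arbitrary, this proves (ii).

\subsection{Perfect recovery}

Now $a^2\sim(4+2\eps)\log n$. By Lemma~\ref{lem:m}, $\sfI\,\bar m(\lambda)\ge(1+\eps/2)\log n$, so the previous step applies. Let $\Gamma$ be the map of Lemma~\ref{lem:Gamma} for sets of size $\lfloor(1-\delta)n\rfloor$. If $\pi$ and $\pi'$ differ in at most $\delta n$ places, let $U$ consist of the first $\lfloor(1-\delta)n\rfloor$ indices where they agree. Say that $\pi$ \emph{beats} $\pi'$ if
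\[
\iprod{\Gamma(M_U^\pi)}{Y^\top(\Pi-\Pi')X}>0.
\]
Two permutations cannot beat each other. We output the accepted permutation that beats all other accepted ones, if there is one.

Let $\pi$ have $k\in[2,\delta n]$ non-fixed points. Then $K=I_n-\Pi$ has $\Tr K=k$ and $\fnorm K^2=2k$, and $Y^\top KX$ is independent of $M_U$. Put $a'=(1-\eta)a_{1-\delta}$. On the event $\rho\Tr\Gamma(M_U)\ge a'$, Lemma~\ref{lem:mgf} with $\theta=-a'/2$ bounds the conditional probability that $\Id$ does not beat $\pi$ by
\[
\exp\big(-(1-o(1))ka'^2/4\big)\le n^{-(1+\eps/4)k},
\]
provided $\delta$ and $\eta$ are small. Lemma~\ref{lem:Gamma} and a union bound over $\pi$ prove (i). \qed

\section{Recovery in low dimensions}\label{app:low}

This appendix proves the positive assertions of Theorem~\ref{thm:low}. By adding noise, we may assume $\sigma\ge n^{-3}$. Let $\bar X,\bar Y$ be the sample means. For a threshold $T$, let $(\hat\pi_T,\hat Q)$ maximize, over permutations $\pi$ and $Q\in O(d)$, the number of $i$ with
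\begin{equation}\label{eq:pass}
\log\ell\big(Q(X_{\pi(i)}-\bar X),Y_i-\bar Y\big)\ge T.
\end{equation}
Let $N_T$ be this number for $(\Id,I_d)$. For that choice, the left side of \eqref{eq:pass} has the law \eqref{eq:density} with $\chi-\chi'$ multiplied by $1-1/n$.

\begin{lemma}\label{lem:count}
With high probability, $\hat\pi_T$ has at least $N_T-3k$ correct matches, where $k=\lceil e^{4-T}n^2+\sqrt n\rceil$.
\end{lemma}

\begin{proof}
With high probability, all points have norm at most $n$ and both means have norm at most $1$. Then $\log\ell(Q(X_j-x),Y_i-y)$ is $n^{O(1)}$-Lipschitz in $(Q,x,y)$ on $\|x\|,\|y\|\le1$. A deterministic net of size $n^{O(d^2)}$ therefore approximates it within $1$.

Fix a point of the net and $i\ne j$. Then $\E\ell(Q(X_j-x),Y_i-y)=e^{\rho\iprod{Qx}y}\le e$, so the logarithm is at least $T-1$ with probability at most $e^{2-T}$. These events are independent for disjoint pairs $\{i,j\}$. The probability that they occur for $k$ disjoint pairs at some point of the net is at most
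\[
n^{O(d^2)}(n^2e^{2-T})^k/k!\le n^{O(d^2)}e^{-k}\to0.
\]
Any $3k$ wrong pairs $(i,\pi(i))$ include $k$ disjoint ones. So fewer than $3k$ wrong pairs satisfy \eqref{eq:pass} at the maximizer.
\end{proof}

For (ii), take $T=(\sfI+\log n)/2$. Then $k=o(n)$, and $\E N_T=(1-o(1))n$ by Chebyshev's inequality. For (iii), we have $\rho^2d\to\infty$, and we take $T=\log n+(\rho^2d)^{1/4}$. Again $k=o(n)$, and $\E N_T/n\to\Prob\{\calN(0,1)\le z\}$ by the central limit theorem.

For (i), take $T=\frac32\log n\le\frac34\sfI$. For $|s|\le1$ we have $\E e^{s\rho(\chi-\chi')/2}=(1-s^2\rho^2)^{-d/2}\le e^{s^2\sfI}$. Taking $s=-1/8$ gives $\E[n-N_T]\le ne^{-\sfI/64}\le n^{1-1/32}$. So with high probability $\hat\pi_T$ has at most $r=n^{1-1/40}$ errors.

We now compare the permutations within Hamming distance $r$ of $\hat\pi_T$, using the original scale \eqref{eq:model}. Given $\pi$ and $\pi'$, let $F$ be the set where they agree. Regress $Y_i$ on $X_{\pi(i)}$ over $i\in F$ by least squares with an intercept, and let $Q_F$ be the orthogonal polar factor of the slope matrix. Say that $\pi$ beats $\pi'$ if
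\[
S=\sum_{i\notin F}\iprod{Y_i}{Q_F(X_{\pi(i)}-X_{\pi'(i)})}>0.
\]
As before, it suffices to show that $\Id$ beats every $\pi'$ with $2\le k\le2r$ non-fixed points.

For $\pi=\Id$, the slope is $I_d+\sigma G(X^\top P_FX)^{-1/2}$, where $G$ is a standard Gaussian $d\times d$ matrix. A union bound over the $n^{O(r)}$ sets $F$ shows that, with high probability, all slopes are within $C\sigma\sqrt{r\log n/n}$ of $I_d$ in operator norm. The polar factor is a nearest orthogonal matrix, so $\opnorm{Q_F-I_d}\le\eta\sigma$ with $\eta=n^{-1/100}$.

Condition on such a $Q_F$, which is independent of the pairs outside $F$. Put $V^2=\sum_{i\notin F}\|X_i\|^2$ and $W=\fnorm{X-\Pi'X}$. Given the $X_i$ outside $F$, the statistic $S$ is Gaussian with mean at least $W^2/2-\eta\sigma VW$ and variance $\sigma^2W^2$. Therefore
\[
\Prob\{S\le0\}\le\E e^{-S/(2\sigma^2)}\le\E\exp\Big(\frac{\eta V^2}2-\frac{(1-\eta)W^2}{8\sigma^2}\Big)
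=(1-\eta)^{-kd/2}\prod_\omega\Big(1+\frac{|1-\omega|^2}{4\sigma^2}\Big)^{-d/2},
\]
where $\omega$ ranges over the $k$ eigenvalues of $\Pi'$ restricted to $F^c$. We have $\sum_\omega|1-\omega|^2=2k$, and $1+xy\ge(1+y)^x$ for $x\in[0,1]$ and $y\ge0$. Since $\eta d\to0$, the bound is at most $(2e^{-\sfI/2})^k$. Finally, $\sum_{k\ge2}(2ne^{-\sfI/2})^k\to0$. \qed

\section{Information-theoretic necessary conditions}\label{app:negative}

\subsection{Observed coordinates}\label{app:known}

Here we work in the linear assignment model. We prove the upper bound in Theorem~\ref{thm:low}(iii), and Theorem~\ref{thm:opt} for $\lambda_0=\infty$, in which case $m,\bar m\to1$.

Let $\log n-T\to\infty$. Fix $\alpha\in(0,1)$ and a set $F$ of size $k=\lceil\alpha n\rceil$. Given $\pi^*$ outside $F$, there are $k!$ equally likely completions $\pi$. Under each, the data have density $\prod_{i\in F}\ell(X_{\pi(i)},Y_i)$ relative to one common probability law. Hence
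\[
\Prob\{\hat\pi(i)=\pi^*(i)\text{ and }\log\ell(X_{\pi^*(i)},Y_i)\le T\text{ for all }i\in F\}\le e^{kT}/k!=e^{-\omega(n)}.
\]
Taking a union bound over $F$ and then letting $\alpha\to0$,
\[
\E[\overlap(\hat\pi,\pi^*)]\le\Prob\{\sfI+\tfrac\rho2(\chi-\chi')>T\}+o(1).
\]
The choice $T=\log n-(\rho^2d)^{1/4}$ completes Theorem~\ref{thm:low}(iii). The choice $T=(1-\eps/2)\log n$ and Chebyshev's inequality give Theorem~\ref{thm:opt}(ii).

For Theorem~\ref{thm:opt}(i) we follow \cite{KNW22,WWXY22}, using the scale \eqref{eq:model}. The transposition $(ij)$ is more likely than $\Id$ when $S_{ij}=\iprod{X_i-X_j}{Y_i-Y_j}<0$. With $u\sim\calN(0,I_d)$, the Gaussian tail lower bound and Jensen's inequality under the tilted law give
\[
\Prob\{S_{12}<0\}\gtrsim\E\frac{e^{-\|u\|^2/(2\sigma^2)}}{1+\|u\|/\sigma}\ge\frac{e^{-\sfI}}{1+\rho\sqrt d}=n^{-o(1)}e^{-\sfI}.
\]
A Gaussian integral gives
\[
\Prob\{S_{12}<0,S_{13}<0\}\le\E e^{-(S_{12}+S_{13})/(2\sigma^2)}=\Big(1+\frac3{4\sigma^2}\Big)^{-d}\le e^{-3\sfI/2}.
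\]
Disjoint pairs are independent. So for the number of such transpositions, the variance divided by the squared mean is at most $n^{o(1)}(e^{\sfI}/n^2+e^{\sfI/2}/n)\to0$. The MLE, and hence every estimator, fails with high probability.

\subsection{The information in matched pairs}

From now on we assume \eqref{eq:S} with $\lambda_0<\infty$. We let the observer see the $X_i$ and
\[
Y_i=\rho QX_{\pi^*(i)}+\tau Z_i,
\]
where $Q$ is hidden and Haar distributed on $SO(d)$. The Gram matrices have the same law as before, up to scale, so lower bounds for this model suffice.

Consider a sequence of matched pairs $(X_i,Y_i)$, iid given $Q$, and let $D_k$ denote the first $k$ of them. Put $\beta=\rho/\tau^2$ and
\[
J_k=\beta\sum_{i\le k}Y_iX_i^\top,\qquad\Phi(J)=\log\int_{SO(d)}e^{\iprod JQ}\diff Q,\qquad\bar Q_k=\E[Q\mid D_k]=\nabla\Phi(J_k).
\]
Note that $\Phi(RJR')=\Phi(J)$ for orthogonal $R,R'$ with $\det(RR')=1$. Given $D_k$ and $u=X_{k+1}$, the vector $v=Y_{k+1}$ has mean $\rho\bar Q_ku$ and density
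\begin{equation}\label{eq:pk}
p_k(v)\propto\exp\big(-\|v\|^2/(2\tau^2)+\Phi(J_k+\beta vu^\top)\big).
\end{equation}
Define $\kappa_k=\E\KL(p_k\,\|\,\calN(\rho\bar Q_ku,I_d))$. The density of the pairs in a set $F$, relative to independent standard Gaussians, is $L_F=\int\prod_{i\in F}\ell(QX_i,Y_i)\,\diff Q$. By the chain rule,
\begin{equation}\label{eq:chain}
\calI_k\triangleq\E\log L_{[k]}=\sum_{j<k}\E\KL(p_j\,\|\,\calN(0,I_d))=\sum_{j<k}\Big(\kappa_j+\frac{\rho^2}2\E\fnorm{\bar Q_j}^2\Big).
\end{equation}

\begin{lemma}\label{lem:cavity}
Suppose $0<\lambda_0<\infty$. Then:
\begin{enumerate}[(i)]
\item $\sum_{k\le2n}\kappa_k\le n^{1/2+o(1)}$;
\item $\rho^2\E\fnorm{\bar Q_k}^2\sim a_\alpha^2$ whenever $k\sim\alpha n$ for a fixed $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:pk},
\[
\nabla\log p_k(v)+v-\rho\bar Q_ku=\rho(\bar Q_{k+1}-\bar Q_k)u-\frac{\rho^2}{\tau^2}(v-\rho\bar Q_{k+1}u).
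\]
Here $v-\rho\bar Q_{k+1}u=\tau\E[Z_{k+1}\mid D_{k+1}]$. The Gaussian log-Sobolev inequality, after splitting on $\|u\|^2\le2d$, gives
\[
\kappa_k\le2\rho^2d\,\E\fnorm{\bar Q_{k+1}-\bar Q_k}^2+\rho^4d/\tau^2+e^{-\Omega(d)}.
\]
The martingale $\bar Q_k$ satisfies $\fnorm{\bar Q_k}^2\le d$. The sum over $k$ is therefore $O(\rho^2d^2+n\rho^4d)=n^{1/2+o(1)}$.

(ii) Write $H=J_k/(\beta\sqrt{kd})=U\diag(s_i)V^\top$, with $U,V\in SO(d)$ and $s_1>\dots>s_{d-1}>|s_d|$. Invariance of $\Phi$ under conjugation by diagonal sign matrices gives $\bar Q_k=U\diag(\xi_i)V^\top$. On diagonal matrices $\Phi$ is convex and symmetric, so $1\ge\xi_1\ge\dots\ge\xi_d\ge-1$. As in the proof of Lemma~\ref{lem:Gamma}, Lemma~\ref{lem:rmt} applies to $Q^\top H$ with parameter $\alpha\lambda_0$. Thus, for bounded odd Lipschitz $\varphi$,
\[
\frac1d\sum_i\xi_i\varphi(s_i)=\E\Big[\frac1d\iprod Q{\varphi(H)}\Bigm|D_k\Big]\to\int\varphi f\,\diff\mu\qquad\text{in probability}.
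\]

Pass to a subsequence along which the empirical law of the $s_i$ converges almost surely, and so does this average for a countable dense family of $\varphi$. Write $\xi_i=\xi^{(n)}(s_i)$ with $\xi^{(n)}$ nondecreasing and bounded by one. By Helly's theorem, every further subsequence has a pointwise limit point $\xi$. Since $\mu$ has no atoms, monotonicity lets us pass to the limit in the empirical averages of $\xi^{(n)}\varphi$ and $(\xi^{(n)})^2$. The former show that $\xi=f$ $\mu$-almost everywhere on $(0,\infty)$. The latter then give $\fnorm{\bar Q_k}^2/d\to m(\alpha\lambda_0)$. Bounded convergence completes the proof.
\end{proof}

For $\lambda_0=0$ we need to know that $\Phi$ is nearly quadratic.

\begin{lemma}\label{lem:hessian}
Let $1/d\le\eta\le1/16$ and $\opnorm J\le\eta d$. Then all eigenvalues of $\nabla^2\Phi(J)$ lie within $C\eta/d$ of $1/d$.
\end{lemma}

\begin{proof}
Let $Q$ have density proportional to $e^g$, where $g(Q)=\iprod JQ$. For $\fnorm T=1$, put $F=\iprod TQ$. We must show that $d\Var F=1+O(\eta)$. The Hessian of $g$ on $SO(d)$ is bounded by $\opnorm J$, so \eqref{eq:BE} holds with $c=d/8$.

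Put $h=\Tr(T^\top Q)^2$, the trace of the square, and $K=\iprod{\nabla F}{\nabla g}$. Differentiating along the orthonormal frame $Q(e_ie_j^\top-e_je_i^\top)/\sqrt2$, $i<j$, gives
\begin{gather*}
\Delta F=-\tfrac{d-1}2F,\qquad\|\nabla F\|^2=\tfrac12(1-h),\qquad K=\tfrac12\big(\iprod TJ-\Tr(T^\top QJ^\top Q)\big),\\
\Delta h=-(d-1)h+1-F^2,\qquad|\iprod{\nabla h}{\nabla g}|\le2\opnorm J.
\end{gather*}
In particular, $|K|\le\fnorm J\le\eta d^{3/2}$, and $K$ is $\eta d$-Lipschitz.

The operator $\mathcal L=\Delta+\iprod{\nabla g}{\nabla\cdot}$ is symmetric for the law of $Q$. From $\E\mathcal LF=0$ we get $|\E F|\le3\eta\sqrt d$, so $\E F^2\le9\eta^2d+8/d$. From $\E\mathcal Lh=0$ we then get $\E h=O(\eta)$. Finally, the identity $-\Cov(F,\mathcal LF)=\E\|\nabla F\|^2$ reads
\[
(d-1)\Var F=1-\E h+2\Cov(F,K).
\]
The Poincar\'e inequality gives $|\Cov(F,K)|\le8\eta$, which proves the claim.
\end{proof}

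\begin{proposition}\label{prop:info}
Uniformly in $k\le n$, we have $\calI_k\le(1+o(1))\,k\,\sfI\,\bar m(\lambda)+o(n)$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda_0>0$. The sequence $\E\fnorm{\bar Q_j}^2$ is nondecreasing, so its average over $j<k$ is at most its average over $j<n$. By Lemma~\ref{lem:cavity}(ii), the latter is $(1+o(1))d\,\bar m(\lambda)$. Now apply \eqref{eq:chain} and Lemma~\ref{lem:cavity}(i).

Suppose next that $\lambda_0=0$. Then $\sfI\,\bar m(\lambda)\sim n\rho^4/4$, so it suffices to prove, uniformly in $k<n$,
\begin{equation}\label{eq:increment}
\E\KL(p_k\,\|\,\calN(0,I_d))\le(1+o(1))k\rho^4/2+o(1).
\end{equation}
Split the divergence into the contributions of $\|v\|$ and of the direction of $v$ given $\|v\|$.

The conditional law of $\|v\|$ depends only on $\|u\|$, so the first contribution is the mutual information of these two norms. On radial functions, the Ornstein--Uhlenbeck kernel $\ell$ has simple eigenvalues $\rho^{2j}$, $j\ge0$. The $\chi^2$ bound on mutual information thus gives $\log\sum_j\rho^{4j}=o(1)$.

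Let $P_v$ be the projection onto $v$, and put $P_v^\perp=I_d-P_v$, $R_v=I_d-2P_v$, and $J=J_k+\beta vu^\top$. By \eqref{eq:pk} and the log-Sobolev inequality on the sphere, the second contribution is at most
\begin{equation}\label{eq:angular}
\frac{\beta^2}{2(d-2)}\E\big[\|v\|^2\|P_v^\perp\nabla\Phi(J)u\|^2\big].
\end{equation}
Gaussian norm bounds give $\opnorm J\le C(\sqrt\lambda+\rho)d=o(d)$ with probability $1-e^{-\Omega(d)}$. Since $\opnorm{\nabla\Phi}\le1$, the complementary event contributes $o(1)$.

On the likely event, let $\Psi(J)=\Phi(J)-\fnorm J^2/(2d)$ and $J'=(J+R_vJR_u)/2$. Invariance gives $\nabla\Psi(J')=R_v\nabla\Psi(J')R_u$, so $P_v^\perp\nabla\Psi(J')u=0$. Moreover, $\opnorm{J'}\le\opnorm J$ and $J-J'=P_v^\perp J_kP_u+P_vJ_kP_u^\perp$. By Lemma~\ref{lem:hessian}, $\nabla\Psi$ is $o(1/d)$-Lipschitz on the segment from $J'$ to $J$. Therefore
\[
d\,\|v\|\,\|P_v^\perp\nabla\Phi(J)u\|\le(1+o(1))\|v\|\,\|J_ku\|+o(1)\|u\|\,\|J_k^\top v\|.
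\]
Each of the directions of $u$ and $v$ is uniform and independent of $(J_k,\|u\|,\|v\|)$. Hence both products on the right have second moment $(d+2\rho^2)\E\fnorm{J_k}^2$. By \eqref{eq:second}, this is $(1+o(1))\rho^2kd^3$. Substituting in \eqref{eq:angular} proves \eqref{eq:increment}.
\end{proof}

\subsection{Impossibility of partial recovery}

The next lemma turns Proposition~\ref{prop:info} into a tail bound. It combines the differentiations used by Gross and by Herbst; see \cite[Chapter 5]{BGL14}.

\begin{lemma}\label{lem:renyi}
If $0<\delta\le1/2$ and $\rho e^{2\delta}<1/2$, then $\frac1\delta\log\E L_{[k]}^\delta\le\calI_k(\rho e^{2\delta})$, where the right side is $\calI_k$ at correlation $\rho e^{2\delta}$.
\end{lemma}

\begin{proof}
Write $L=L_{[k]}$ and $R(\delta,\rho)=\frac1\delta\log\E L^\delta=\frac1\delta\log\E_0L^{1+\delta}$, where $\E_0$ refers to independent standard Gaussians. Then $R(0+,\rho)=\calI_k(\rho)$. Differentiation under the expectation is justified because $\E_0L^3<\infty$ and the derivatives of $\log L$ grow polynomially. Let
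\[
\mathcal F=\E[L^\delta\fnorm{\nabla_Y\log L}^2]/\E L^\delta.
\]
By symmetry, $\nabla_X$ gives the same value.

As a function of $Y$ and the time $-\log\rho$, $L$ solves the Ornstein--Uhlenbeck equation. Integration by parts gives $\rho\,\partial_\rho R=(1+\delta)\mathcal F$. By rotation invariance, we may compute $\E$ with $Q=I_d$, which is a Gaussian law with covariance at most $2I$. Its log-Sobolev inequality gives
\[
\partial_\delta R=\frac{\Ent(L^\delta)}{\delta^2\,\E L^\delta}\le2\mathcal F\le2\rho\,\partial_\rho R.
\]
Hence $s\mapsto R(\delta-s,\rho e^{2s})$ is nondecreasing on $[0,\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii)]
The posterior of $\pi^*$ is proportional to $L_\pi=\int\prod_i\ell(QX_{\pi(i)},Y_i)\,\diff Q$. By invariance, we may take the true permutation and rotation to be identities. The average $\frac1{n!}\sum_\pi L_\pi$ is the likelihood ratio of the data, so it is at least $1/n$ with probability at least $1-1/n$. Fix $\alpha\in(0,1)$. We bound the contribution of the permutations with at least $\alpha n$ fixed points.

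\emph{Fixed points.} Replacing $\rho$ by $\rho e^{2\delta}$ preserves \eqref{eq:S}. By Lemma~\ref{lem:m}, it multiplies $\sfI\,\bar m(\lambda)$ by at most $e^{8\delta}+o(1)$. For a small fixed $\delta$, Proposition~\ref{prop:info}, Lemma~\ref{lem:renyi}, and Markov's inequality therefore give $\Prob\{L_F>n^{(1-\eps/2)|F|}\}\le n^{-\delta\eps|F|/4}$ whenever $|F|\ge\alpha n$. So the event
\[
\calE=\{L_F\le n^{(1-\eps/2)|F|}\text{ for all }F\text{ with }|F|\ge\alpha n\}
\]
has probability $1-o(1)$.

\emph{Other cycles.} For a $\pi$-invariant set $S$ and a fixed $Q$, a Gaussian integral gives
\begin{equation}\label{eq:det}
\E\prod_{i\in S}\ell(QX_{\pi(i)},Y_i)=\det(I-\rho^2\Pi_S\otimes Q)^{-1}=\exp\Big(\sum_{j\ge1}\frac{\rho^{2j}}j\Tr\Pi_S^j\Tr Q^j\Big).
\end{equation}
Let $H(Q)=\sum_{j\ge2}\rho^{2j}|\Tr Q^j|/j$. Split $L_\pi=L'_\pi+L''_\pi$ into the integrals over $\{H\le1\}$ and $\{H>1\}$. If $F$ is the set of fixed points of $\pi$, then \eqref{eq:det} with $S=F^c$ gives
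\[
\E[L'_\pi\mid(X_i,Y_i)_{i\in F}]\le e^nL_F.
\]

Under Haar measure on $SO(d)$, $\E\Tr Q^j\in\{0,1\}$ for $1\le j<d$ \cite{HR03}. For $j\ge d$ we have $|\Tr Q^j|\le j$. Also $\Tr Q^j$ is $j\sqrt d$-Lipschitz, so $\E|\Tr Q^j|\le Cj$ by \eqref{eq:BE}. The function $\Lambda=n\rho^2|\Tr Q|+2n^{3/2}H$ thus has mean $O(\sqrt n\log n)$ and Lipschitz constant $O(\sqrt{nd}\log n)$. By \eqref{eq:det} with $S=[n]$ and by \eqref{eq:BE},
\[
\E L''_\pi\le e^{-n^{3/2}}\int e^\Lambda\diff Q\le\exp\big(-n^{3/2}+O(n\log^2n)\big)\le e^{-n}.
\]

\emph{Conclusion.} At most $n!/k!$ permutations have $k$ fixed points. Therefore
\[
\E\Big[\frac{\mathbf 1_\calE}{n!}\sum_{\pi:\,\overlap(\pi,\Id)\ge\alpha}L_\pi\Big]\le e^{-n}+e^n\sum_{k\ge\alpha n}\frac{n^{(1-\eps/2)k}}{k!}\le e^{-n}+e^{2n}n^{-\eps\alpha n/2}.
\]
The posterior mass of these permutations thus tends to zero in probability, for every $\alpha$. With $q_{ij}=\Prob\{\pi^*(i)=j\mid X,Y\}$, it follows that $\frac1n\sum_{i,j}\E q_{ij}^2\to0$. By Cauchy--Schwarz, the expected overlap $\frac1n\sum_i\E q_{i\hat\pi(i)}$ of any estimator tends to zero.
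\end{proof}

\subsection{Impossibility of perfect recovery}

If $\lambda_0=0$, then $\bar m\sim m/2$, and Theorem~\ref{thm:opt}(i) follows from part (ii). It remains to treat $0<\lambda_0<\infty$, where $a^2\sim(4-2\eps)\log n$. Put $\zeta=\eps/5$, and fix $\eta>0$ much smaller than $\zeta$.

\paragraph{Side information}
By Lemma~\ref{lem:cavity}(i), some $k\in[n,(1+\eta)n]$ has $\kappa_k\le n^{-2/5}$. Give the observer $k+1-n$ additional matched pairs, and reveal $\pi^*$ outside a fixed set $S\subset[n]$ of size $\lfloor\eta n\rfloor$. Let $q$ be the resulting posterior. Any estimator satisfies
\begin{equation}\label{eq:post}
\Prob\{\hat\pi=\pi^*\}\le\E\max_\pi q(\pi)\le\Big(\E\sum_\pi q(\pi)^2\Big)^{1/2}=(\E q(\pi^*))^{1/2}.
\end{equation}

Take $\pi^*=\Id$. For distinct $i,j\in S$, put $u=(X_i-X_j)/\sqrt2$ and $v=(Y_i-Y_j)/\sqrt2$. Let $D$ consist of the other $k-1$ pairs together with $(X_i+X_j,Y_i+Y_j)/\sqrt2$. Then $(Q,D,u,v)$ has the law of $(Q,D_k,X_{k+1},Y_{k+1})$. Exchanging $Y_i$ and $Y_j$ only changes the sign of $v$, so
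\[
q((ij))/q(\Id)=p_k(-v)/p_k(v).
\]

\paragraph{Many candidate transpositions}
Let $\Gamma=\Gamma(M_{[n]\setminus S})$ be given by Lemma~\ref{lem:Gamma}. It is a function of $D$ for each pair $i,j$. By equivariance, the event
\[
\calG_0=\{\fnorm\Gamma=1,\ |\rho\iprod\Gamma Q-a|\le2\eta a\}
\]
has probability $1-e^{-\Omega(n)}$. Put $h=a\Gamma u$. Let $\calG$ be the event that $\calG_0$ holds and that both $\|h\|^2$ and $\rho\iprod h{Qu}$ are within $3\eta a^2$ of $a^2$. By \eqref{eq:norms} and the Hanson--Wright inequality, $\Prob\{\calG^c\mid Q,\Gamma\}=n^{-\omega(1)}$ on $\calG_0$.

Define $\calE_{ij}=\{\iprod hv\le0\}$ and $p_*=\Prob\{\calE_{ij}\mid Q,\Gamma\}$. Given $(Q,D,u)$, we have $v\sim\calN(\rho Qu,\tau^2I_d)$. So on $\calG_0$,
\begin{equation}\label{eq:pstar}
n^{-C\eta}e^{-a^2/2}\le p_*\le n^{C\eta}e^{-a^2/2}.
\end{equation}
The event $\calE_{ij}\cap\calE_{il}$ implies $\iprod\Gamma{Y^\top KX}\le0$, where $K$ is the Laplacian of a path with two edges. Here $\Tr K=4$ and $\fnorm K^2=10$. On $\calG_0$, Lemma~\ref{lem:mgf} applied to $Q^\top\Gamma$ with $\theta=-2a/5$ bounds the conditional probability of this event by $n^{C\eta}e^{-4a^2/5}$. This is $o(np_*^2)$.

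Disjoint pairs are conditionally independent, and $N_*\triangleq\binom{|S|}2p_*\ge n^{\eps-C\eta}$ on $\calG_0$. By Chebyshev's inequality, at least $N_*/2$ of the events $\calE_{ij}$ occur with high probability.

\paragraph{Most candidates compete with the truth}
Write $\bar Q=\E[Q\mid D]$, and define
\[
\calH_{ij}=\{\fnorm{\rho\bar Q-a\Gamma}^2\le\tfrac\zeta{64}\log n\},\qquad
\calB_{ij}=\calE_{ij}\cap\{p_k(-v)<n^{-\zeta}p_k(v)\}.
\]
By Lemma~\ref{lem:cavity}(ii),
\[
\E\fnorm{\rho\bar Q-a\Gamma}^2\le\rho^2\E\fnorm{\bar Q}^2-2a\rho\,\E\iprod Q\Gamma+a^2\le C\eta\log n.
\]
Thus $\Prob\{\calH_{ij}^c\}\le C\eta/\zeta$. Given $(Q,\Gamma)$, the events $\calE_{ij}$ and $\calH_{ij}$ are independent, since they depend on $(u,v)$ and on $D$ respectively. By the conditional Markov inequality, at most $N_*/8$ of the events $\calE_{ij}\cap\calH_{ij}^c$ occur, except with probability $C\eta/\zeta$.

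We claim that
\begin{equation}\label{eq:claim}
\Prob\{\calB_{ij}\cap\calH_{ij}\}\le n^{C\eta-\zeta/8}e^{-a^2/2}.
\end{equation}
Drop the indices, and let $\check\calB$ be the image of $\calB$ under $v\mapsto-v$. By the definition of $\calB$ and \eqref{eq:pstar},
\[
\Prob\{\check\calB\}\le n^{-\zeta}\,\Prob\{\calE\}\le n^{C\eta-\zeta}e^{-a^2/2}.
\]
Let $\Prob'$ be the law of $(Q,D,u,v-h)$. On $\calG$,
\begin{equation}\label{eq:shift}
\frac{\diff\Prob}{\diff\Prob'}=\exp\Big(\frac{\iprod hv+\|h\|^2/2-\rho\iprod h{Qu}}{\tau^2}\Big)=n^{O(\eta)}e^{-a^2/2}e^{\iprod hv/\tau^2}.
\end{equation}
Since $\iprod hv\ge0$ on $\check\calB$ and $\Prob'\{\calG^c\}=n^{-\omega(1)}$, we get $\Prob'\{\check\calB\}\le n^{C\eta-\zeta}$.

Let $\Prob''$ keep the law of $(D,u)$ and draw $v\sim\calN(w,I_d)$, where $w=(\rho\bar Q-a\Gamma)u$. By Pinsker's inequality, the laws of $(D,u,v)$ under $\Prob'$ and $\Prob''$ are within $\sqrt{\kappa_k}\le n^{-\zeta}$ in total variation. Hence $\Prob''\{\check\calB\}\le n^{-\zeta/2}$. By Cauchy--Schwarz,
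\[
\Prob''\{\calB\mid D,u\}\le\big(e^{4\|w\|^2}\,\Prob''\{\check\calB\mid D,u\}\big)^{1/2}.
\]
We have $\opnorm{\rho\bar Q-a\Gamma}=o(1)$, and $u$ is independent of $D$. So on $\calH$, Gaussian concentration gives $\|w\|^2\le\frac\zeta{16}\log n$ with probability $1-n^{-\omega(1)}$. It follows that $\Prob''\{\calB\cap\calH\}\le2n^{-\zeta/8}$, and hence $\Prob'\{\calB\cap\calH\}\le3n^{-\zeta/8}$. Since $\iprod hv\le0$ on $\calB$, a second use of \eqref{eq:shift} proves \eqref{eq:claim}.

\paragraph{Conclusion}
By \eqref{eq:pstar}, \eqref{eq:claim}, and Markov's inequality, with high probability at most $N_*/8$ of the events $\calB_{ij}\cap\calH_{ij}$ occur. So, with probability at least $1-C\eta/\zeta-o(1)$, at least $N_*/4$ transpositions satisfy $q((ij))\ge n^{-\zeta}q(\Id)$. On this event $q(\Id)\le4n^{\zeta-\eps+C\eta}\to0$. By \eqref{eq:post},
\[
\limsup_{n\to\infty}\Prob\{\hat\pi=\pi^*\}\le\sqrt{C\eta/\zeta}.
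\]
Letting $\eta\to0$ completes the proof of Theorem~\ref{thm:opt}. \qed

\begin{thebibliography}{TEKMZ22}

\bibitem[BABP16]{BABP16}
J.~Bun, R.~Allez, J.-P.~Bouchaud, and M.~Potters.
Rotational invariant estimator for general noisy matrices.
\emph{IEEE Trans. Inform. Theory}, 62, 2016.

\bibitem[BGL14]{BGL14}
D.~Bakry, I.~Gentil, and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}.
Springer, 2014.

\bibitem[Bia97]{Bia97}
P.~Biane.
On the free convolution with a semi-circular distribution.
\emph{Indiana Univ. Math. J.}, 46, 1997.

\bibitem[Bir06]{Bir06}
L.~Birg\'e.
Model selection via testing: an alternative to (penalized) maximum likelihood estimators.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.

\bibitem[Daw84]{Daw84}
A.~P.~Dawid.
Statistical theory: the prequential approach.
\emph{J. Roy. Statist. Soc. Ser. A}, 147, 1984.

\bibitem[DCK19]{DCK19}
O.~E.~Dai, D.~Cullina, and N.~Kiyavash.
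Database alignment with Gaussian features.
In \emph{AISTATS}, 2019.

\bibitem[DCK23]{DCK23}
O.~E.~Dai, D.~Cullina, and N.~Kiyavash.
Gaussian database alignment and Gaussian planted matching.
arXiv:2307.02459, 2023.

\bibitem[DS07]{DS07}
R.~B.~Dozier and J.~W.~Silverstein.
On the empirical distribution of eigenvalues of large dimensional information-plus-noise-type matrices.
\emph{J. Multivariate Anal.}, 98, 2007.

\bibitem[EGMM24]{EGMM24}
M.~Even, L.~Ganassali, J.~Maier, and L.~Massouli\'e.
Aligning embeddings and geometric random graphs: informational results and computational approaches for the Procrustes-Wasserstein problem.
arXiv:2405.14532, 2024.

\bibitem[Gan20]{Gan20}
L.~Ganassali.
Sharp threshold for alignment of graph databases with Gaussian weights.
arXiv:2010.16295, 2020.

\bibitem[GL24]{GL24}
S.~Gong and Z.~Li.
The Umeyama algorithm for matching correlated Gaussian geometric models in the low-dimensional regime.
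arXiv:2402.15095, 2024.

\bibitem[HJLL26]{HJLL26}
D.~Huang, A.~Jiao, S.~Li, and Z.~Li.
Graph matching in random geometric graphs I: efficient algorithms.
arXiv:2610.16675, 2026.

\bibitem[HR03]{HR03}
C.~P.~Hughes and Z.~Rudnick.
Mock-Gaussian behaviour for linear statistics of classical compact groups.
\emph{J. Phys. A}, 36, 2003.

\bibitem[KNW22]{KNW22}
D.~Kunisky and J.~Niles-Weed.
Strong recovery of geometric planted matchings.
In \emph{SODA}, 2022. arXiv:2107.05567.

\bibitem[Mec19]{Mec19}
E.~S.~Meckes.
\emph{The Random Matrix Theory of the Classical Compact Groups}.
Cambridge University Press, 2019.

\bibitem[NSX26]{NSX26}
X.~Niu, T.~Schramm, and J.~Xu.
High-dimensional Procrustes matching via tree counts.
arXiv:2607.08538, 2026.

\bibitem[PM24]{PM24}
F.~Pourkamali and N.~Macris.
Rectangular rotational invariant estimator for high-rank matrix estimation.
arXiv:2403.04615, 2024.

\bibitem[TEKMZ22]{TEKMZ22}
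E.~Troiani, V.~Erba, F.~Krzakala, A.~Maillard, and L.~Zdeborov\'a.
Optimal denoising of rotationally invariant rectangular matrices.
arXiv:2203.07752, 2022.

\bibitem[WWXY22]{WWXY22}
H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou.
Random graph matching in geometric models: the case of complete graphs.
In \emph{COLT}, 2022. arXiv:2202.10662.

\bibitem[WXY21]{WXY21}
Y.~Wu, J.~Xu, and S.~H.~Yu.
Settling the sharp reconstruction thresholds of random graph matching.
arXiv:2102.00082, 2021.

\bibitem[WYFM26]{WYFM26}
T.~L.~H.~Wee, K.~Y.~Yang, Z.~Fan, and C.~Mao.
Geometric planted matchings in high dimensions: the power of multiple views.
arXiv:2607.09026, 2026.

\end{thebibliography}
\end{document}
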